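\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Maximal decay for trilinear oscillatory integrals]{A short proof of the maximal decay inequalities for trilinear oscillatory integrals of convolution type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gressman and Xiao on the $L^\infty\times L^\infty\times L^\infty$ decay of trilinear oscillatory integrals of convolution type with real analytic phase, including the logarithmic factors and the sharpness statements. Resolution of singularities is replaced by a trilinear van der Corput estimate, which is proved by induction on the order of vanishing.
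\end{abstract}

\maketitle

\section{Introduction}

Christ, Li, Tao, and Thiele \cite{CLTT} asked when an oscillatory factor forces a multilinear integral of bounded functions to be small, and they proved power decay for large classes of polynomial phases. The best exponents are known in few cases; see \cite{CO, Chr} for more on these problems and \cite{CCW, PSS} for their relatives. This paper concerns one such case, the trilinear form of convolution type
\begin{equation}\label{form}
\Lambda(f,g,h)=\iint e^{i\lambda S(x,y)}f(x)g(y)h(x+y)\phi(x,y)\,dx\,dy .
\end{equation}
Here the phase $S$ is real-valued and real analytic near the origin, and the smooth amplitude $\phi$ is supported in a small neighborhood of the origin depending on $S$. A summand $S_1(x)+S_2(y)+S_3(x+y)$ in the phase can be absorbed into $f$, $g$ and $h$, so the decay in $\lambda$ is governed by
\[
P=DS,\qquad D=\partial_x\partial_y(\partial_x-\partial_y).
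\]
We assume that $P\not\equiv0$ and write $n-3$ for its order of vanishing at the origin. On $L^2\times L^2\times L^2$ the sharp decay is $|\lambda|^{-1/(2n)}$. This is due to Li \cite{Li} for $n=3$ and to Xiao \cite{X} in general, and Deng, Shi, and Yan \cite{DSY} extended it to smooth phases.

Gressman and Xiao \cite{GX} found that for bounded functions the decay can be as fast as $|\lambda|^{-2/n}$. Their theorem involves the following quantities. Write $P=\sum c_{p,q}x^py^q$, and let $P_{n-3}$ be the homogeneous part of lowest degree. Denote by $\alpha$, $\beta$, $\gamma$ the multiplicities of the factors $x$, $y$, $x+y$ of $P_{n-3}$, and by $d_0$ the largest multiplicity of any other real linear factor. The Newton polygon of $P$ is the convex hull of the quadrants $(p,q)+[0,\infty)^2$ with $c_{p,q}\neq0$. For a compact edge $E$, put $P_E=\sum_{(p,q)\in E}c_{p,q}x^py^q$. The \emph{vanishing order} of $E$ is the largest multiplicity of a nonzero real root of $P_E(1,\cdot)$ or $P_E(-1,\cdot)$. Let $d_1$ be the largest vanishing order among the compact edges of slope other than $-1$, where $P$ may be expanded in any of the coordinate systems $(x,y)$, $(x,x+y)$, $(y,x+y)$. Maxima over empty sets are $0$. Finally, set
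\[
\kappa=\max\{\alpha,\beta,\gamma,d_0+1,d_1+1\}.
\]

\begin{theorem}[{Gressman and Xiao \cite[Theorem 1.2]{GX}}]\label{main}
For all real $\lambda\ne0$,
\begin{equation}\label{mainineq}
|\Lambda(f,g,h)|\le C|\lambda|^{-1/\max\{4,\,\kappa+2,\,n/2\}}\log^\mu(2+|\lambda|)\,\|f\|_\infty\|g\|_\infty\|h\|_\infty ,
\end{equation}
with the following values of $\mu$.
\begin{enumerate}
\item Suppose that $n\ge9$ and $\kappa\le\frac n2-2$. Then
\begin{enumerate}
\item $\mu=0$ if $\kappa<\frac n2-2$, or if $d_1+1=\kappa=\frac n2-2$ and $\alpha,\beta,\gamma,d_0+1<\kappa$;
\item $\mu=1$ if $\max\{\alpha,\beta,\gamma,d_0+1\}=\kappa=\frac n2-2$.
\end{enumerate}
\item In the remaining cases,
\begin{enumerate}
\item $\mu=0$ if $n=3$, or if $n\ge9$ and $\kappa>\frac n2-2$;
\item $\mu=1$ if $4\le n\le7$;
\item $\mu=2$ if $n=8$.
\end{enumerate}
\end{enumerate}
In case {\rm(1)} the estimate is sharp: if $\phi(0,0)\neq0$, then $C$ cannot be replaced by a quantity tending to $0$ as $|\lambda|\to\infty$.
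\end{theorem}

The proof in \cite{GX}, which is the only one we know of, begins with $L^p$ estimates for non-degenerate phases. These come from the Phong--Stein operator van der Corput lemma \cite{PS}, the Hardy--Littlewood--Sobolev inequality, and interpolation. The resolution algorithm of \cite{X} then divides a neighborhood of the origin into curved triangles on which $P$ resembles a monomial. The triangles are covered by boxes carrying a smooth partition of unity, and the exponents produced by the successive stages of the algorithm are tracked through four cases.

Our purpose is to prove Theorem \ref{main} without this machinery. The main point is that one never needs to locate the zeros of $P$. Theorem \ref{vdc} below says that if $P$ vanishes to order at most $d$ on a square, where $d\ge2$, then that square contributes $O(|\lambda|^{-1/(d+3)})$, stably in the phase and whatever the zero set looks like. Its proof is an induction on $d$ that uses only the Cauchy--Schwarz inequality, integration by parts, and a count of dyadic squares. Given this estimate, it is enough to decompose $f$, $g$ and $h$ dyadically. After rescaling, $P$ is close on each piece to a monomial or to an edge polynomial $P_E$, so it vanishes to order at most $\max\{d_0,d_1\}$. What remains is to sum geometric series.

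Several of the ideas are borrowed. The case $d=0$ of Theorem \ref{vdc} is the $L^\infty$ form of the local estimate of \cite{GX}, and we prove it by the $TT^*$ method of Li \cite{Li} used there, with H\"ormander's argument \cite{Hor} written out. The induction is modelled on the usual proof of van der Corput's lemma \cite[Chapter VIII]{St}. For bilinear forms with smooth phases, Rychkov \cite{Ryc} combined stopping times with rescaling to reduce the degeneracy. Greenblatt \cite{Gre} gave another stopping time decomposition, on which \cite{DSY} is based. Those $L^2$ arguments require almost orthogonality and smooth partitions of unity, and here neither is needed. Comparison with face polynomials on dyadic boxes was used to avoid resolution of singularities by Gilula \cite{Gil} and by Gilula, Gressman, and Xiao \cite{GGX}, for other integrals and under non-degeneracy hypotheses. Our Lemma \ref{newton} is a variant in which the face polynomials may vanish. As in \cite{GX}, sharpness is deduced from sublevel sets.

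Section \ref{sec:vdc} proves the van der Corput estimate, and Section \ref{sec:dyadic} applies it to the dyadic pieces. Section \ref{sec:main} sums the pieces and proves sharpness. No result from the papers cited above is used in the proofs.

\subsection*{Notation}
We write $X\lesssim Y$ for $X\le CY$. In Section \ref{sec:vdc} the constant depends only on the parameters $d$, $A$ and on fixed exponents; afterwards it may depend on $S$ and $\phi$. A dyadic number is one of $1,\frac12,\frac14,\dots$, and sums over $r$, $t$, $a$, $a'$, $b$ run over dyadic numbers. Squares are closed and have sides parallel to the axes, and $R^*$ is the square concentric with $R$ with three times the side. We put $z=(x,y)$ and $|\nabla^kQ|=\max_{i+j=k}|\partial_x^i\partial_y^jQ|$. The norm of $\Lambda$ on $L^\infty\times L^\infty\times L^\infty$ is $\|\Lambda\|$.

\section{A trilinear van der Corput estimate}\label{sec:vdc}

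In this section we estimate the form on a single square. We will later rescale $x$ and $y$ by different factors, so we allow $h(x+ty)$ in place of $h(x+y)$. For $0<t\le1$, a real phase $\Phi$ and a bounded measurable set $X$, define
\[
D_t=\partial_x\partial_y(t\partial_x-\partial_y),\qquad
N_t(\Phi,X)=\sup\Big|\iint_X e^{i\Phi}f(x)g(y)h(x+ty)\,dx\,dy\Big|,
\]
where the supremum is over measurable $f,g,h$ bounded by $1$. This quantity is at most $|X|$, and it is countably subadditive over disjoint unions.

Two kinds of cut-off are harmless. Indicator functions can be absorbed into $f$, $g$ and $h$, so for measurable sets $I_1,I_2,I_3\subset\mathbb R$,
\begin{equation}\label{cut}
N_t\big(\Phi,X\cap\{x\in I_1,\ y\in I_2,\ x+ty\in I_3\}\big)\le N_t(\Phi,X).
\end{equation}
Also, inserting an amplitude $\psi\in C_c^\infty(\mathbb R^2)$ multiplies the norm of such a form by at most $\|\widehat\psi\|_1$. This follows from Fourier inversion, since each character of $\mathbb R^2$ can be absorbed into $f$ and $g$.

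The rates of decay will be given, for $L\ge0$, by
\[
\omega_d(L)=
\begin{cases}
(1+L)^{-1/4}, & d=0,\\
(1+L)^{-1/4}\log(2+L), & d=1,\\
(1+L)^{-1/(d+3)}, & d\ge2.
\end{cases}
\]

\begin{theorem}\label{vdc}
Let $d\ge0$ be an integer, and let $A\ge1$, $L>0$ and $0<t\le1$. Let $R$ be a square of side $r$, and let $\Phi$ be real and smooth near $R^*$. Suppose that $Q=D_t\Phi$ satisfies
\begin{equation}\label{hyp}
|\nabla^dQ|\ge L,\qquad r|\nabla^{d+1}Q|+r^2|\nabla^{d+2}Q|\le AL
\end{equation}
at every point of $R^*$. Then
\[
N_t(\Phi,R)\le C r^2\omega_d(Lr^{d+3}),
\]
where $C$ depends only on $d$ and $A$.
\end{theorem}

No assumption is made on the derivatives of $Q$ of order less than $d$; this is what allows the induction to close.

We first record some elementary bounds. We will use without comment that $\omega_{d'}(L')\lesssim\omega_d(L)$ when $d'\le d$ and $L'\gtrsim L$. For fixed $j,k,\theta>0$,
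\begin{equation}\label{geom}
\sum_r r^j(1+Lr^k)^{-\theta}\lesssim
\begin{cases}
(1+L)^{-\min\{\theta,\,j/k\}}, & \theta\ne j/k,\\
(1+L)^{-\theta}\log(2+L), & \theta=j/k.
\end{cases}
\end{equation}
This is trivial for $L\le1$. For $L>1$ the terms with $r\le L^{-1/k}$ contribute $O(L^{-j/k})$, and the others are bounded by the geometric progression $L^{-\theta}r^{j-k\theta}$. In particular,
\begin{equation}\label{step}
\sum_r r\,\omega_{d-1}(Lr^{d+3})\lesssim\omega_d(L)\qquad(d\ge1).
\end{equation}
For $d=1$ this is the second case of \eqref{geom}. For $d\ge2$ it follows from the first case, because $\omega_{d-1}(L)\lesssim(1+L)^{-\theta}$ for some $\theta>1/(d+3)$.

\begin{proof}[Proof of Theorem \ref{vdc}]
Replacing $\Phi(z)$ by $\Phi(z_0+rz)$ turns \eqref{hyp} into the same hypothesis on a unit square, with $Lr^{d+3}$ in place of $L$. So for each $d$ it suffices to treat $R=[0,1]^2$. We argue by induction on $d$.

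\smallskip
\emph{The case $d=0$.} Write $\Delta_wG(z)=G(z+w)\overline{G(z)}$, and let $v_1=(t,-1)$ and $v_2=(1,0)$. Suppose that $G$ is bounded and supported in $R^*$, and that $H$ is bounded by $1$ and constant on lines parallel to $v_j$. Integrate first along these lines, apply the Cauchy--Schwarz inequality in the remaining variable, and expand the square. This gives
\begin{equation}\label{cs}
\Big|\int GH\,dz\Big|^2\lesssim\int_{-3}^3\Big|\int\Delta_{sv_j}G\,dz\Big|\,ds .
\end{equation}

We may assume that $f$ and $g$ vanish outside $[0,1]$. Fix a real smooth function $\chi$ that equals $1$ on $R$ and is supported in the interior of $R^*$, and put $F=\chi e^{i\Phi}$. The integral to be estimated is $T=\int F(z)f(x)g(y)h(x+ty)\,dz$. Applying \eqref{cs} with $v_1$ removes $h$:
\[
|T|^2\lesssim\int_{-3}^3|T_s|\,ds,\qquad T_s=\int\Delta_{sv_1}F(z)\,f_s(x)g_s(y)\,dz,
\]
where $f_s(x)=f(x+st)\overline{f(x)}$ and $g_s(y)=g(y-s)\overline{g(y)}$. Applying \eqref{cs} with $v_2$ removes $g_s$. The factor that remains from $f_s$ depends only on $x$, so
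\begin{equation}\label{twice}
|T_s|^2\lesssim\int_{-3}^3\int_{-1}^2\Big|\int\Delta_{uv_2}\Delta_{sv_1}F(x,y)\,dy\Big|\,dx\,du .
\end{equation}

The innermost integrand is $\chi_{s,u}e^{i\Psi}$, where $\chi_{s,u}$ is a product of four translates of $\chi$ and
\[
\Psi(z)=\Phi(z+sv_1+uv_2)-\Phi(z+sv_1)-\Phi(z+uv_2)+\Phi(z).
\]
For $z$ near the support of $\chi_{s,u}$ these four points lie in $R^*$, and hence so does the parallelogram they span. Therefore
\[
\partial_y\Psi(z)=\int_0^s\int_0^uQ(z+\sigma v_1+\tau v_2)\,d\tau\,d\sigma .
\]
Since $Q$ has constant sign on $R^*$, \eqref{hyp} gives $|\partial_y\Psi|\ge L|su|$ and $|\partial_y^2\Psi|,|\partial_y^3\Psi|\le AL|su|$. By the trivial bound and two integrations by parts, the $y$-integral in \eqref{twice} is $O((1+L|su|)^{-2})$. Integrating in $u$ gives $|T_s|^2\lesssim(L|s|)^{-1}$, and so
\[
|T|^2\lesssim\int_{-3}^3(L|s|)^{-1/2}\,ds\lesssim L^{-1/2}.
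\]
Together with $|T|\le1$, this proves the case $d=0$.

\smallskip
\emph{The inductive step.} Let $d\ge1$. We may increase $L$ to $\min_{R^*}|\nabla^dQ|$. Then \eqref{hyp} and the mean value theorem give
\begin{equation}\label{comparable}
L\le|\nabla^dQ|\le7AL\quad\text{on }R^*.
\end{equation}
Call a dyadic subsquare $J\subset R$ of side $r$ \emph{good} if $|\nabla^{d-1}Q|\ge Lr$ throughout $J^*$, and \emph{bad} otherwise. On $J^*\subset R^*$ we have $r|\nabla^dQ|+r^2|\nabla^{d+1}Q|\le8A\cdot Lr$. So the induction hypothesis, with $Lr$ and $8A$ in place of $L$ and $A$, gives
\begin{equation}\label{good}
N_t(\Phi,J)\lesssim r^2\omega_{d-1}(Lr^{d+3})\quad\text{if $J$ is good.}
\end{equation}

We claim that the bad squares of side $r$ have total area $O(r)$. By \eqref{comparable} they are contained in the set $B=\{z\in R:|\nabla^{d-1}Q(z)|\le CLr\}$ for some $C=C(A)$. Cut $R$ into $O(1)$ squares of side at most $1/(4A)$. By \eqref{hyp}, on each of these some fixed derivative of $Q$ of order $d$ is at least $L/2$ in absolute value. This derivative is $\partial_xW$ or $\partial_yW$, where $W$ is a derivative of $Q$ of order $d-1$. Since $|W|\le CLr$ on $B$, the horizontal or, respectively, vertical slices of $B$ in that square have length at most $4Cr$. Thus $|B|\lesssim r$, which proves the claim.

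It follows that the maximal good squares tile $R$ up to a null set. Each of them is $R$ itself or has a bad parent, so at most $O(1/r)$ of them have side $r$. By \eqref{good} and \eqref{step},
\[
N_t(\Phi,R)\lesssim\sum_r r\,\omega_{d-1}(Lr^{d+3})\lesssim\omega_d(L).\qedhere
\]
\end{proof}

\section{The dyadic decomposition}\label{sec:dyadic}

We now split the form \eqref{form} into pieces to which Theorem \ref{vdc} applies. In proving \eqref{mainineq} we may assume that $\lambda\ge1$, since the estimate is trivial for $|\lambda|\le1$ and conjugation changes the sign of $\lambda$.

\subsection{Cells and symmetry}
For dyadic $a,b,a'$, define the cell
\[
X_{a,b,a'}=\{a\le|x|<2a,\quad b\le|y|<2b,\quad a'\le|x+y|<2a'\}.
\]
Suppose that $|x|,|y|,|x+y|\le\epsilon$ on the support of $\phi$, where $\epsilon>0$ will be chosen below. Removing $\phi$ by Fourier inversion, we get
\begin{equation}\label{cells}
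\|\Lambda\|\lesssim\sum_{a,b,a'\le\epsilon}N_1(\lambda S,X_{a,b,a'}).
\end{equation}

We need an invariant description of $d_0$ and $d_1$. The number $d_0$ is the largest order to which $P_{n-3}$ vanishes at a point with $xy(x+y)\ne0$. If $E$ is a compact edge lying on the line $p+\nu q=m$, then $P_E(x,y)=|x|^mP_E(\pm1,y/|x|^\nu)$ for $\pm x>0$. Since $(x,y/|x|^\nu)$ is a system of coordinates on each half-plane, the vanishing order of $E$ is the largest order to which $P_E$ vanishes at a point with $xy\ne0$. In particular it is unaffected by interchanging the two coordinates or changing their signs.

Consider the six linear maps that permute the functions $x$, $y$ and $-(x+y)$. They preserve area and the class of products $f(x)g(y)h(x+y)$. They also permute the three factors of $D$ up to sign. Hence they leave $n$, $d_0$, $d_1$ and $\kappa$ unchanged and permute $\alpha,\beta,\gamma$. It therefore suffices to bound the part of \eqref{cells} in which $b\le a\le a'$. Such a cell is empty unless $a'\in\{a,2a\}$. So we must estimate $\sum_{a\le\epsilon}\Sigma(a)$, where
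\[
\Sigma(a)=\sum_{b\le a}\ \sum_{a'\in\{a,2a\}}N_1(\lambda S,X_{a,b,a'}).
\]

\subsection{The rescaled phase}
For $0<b\le a<1$ put
\[
t=\frac ba,\qquad M=\max\{a^pb^q:c_{p,q}\ne0\},\qquad P^{a,b}(x,y)=\frac{P(ax,by)}{M}.
\]
The rescaled cells will lie in the compact set
\[
K_t=\{1\le|x|\le2,\quad 1\le|y|\le2,\quad |x+ty|\ge1\}.
\]
Let $\mathcal V$ be the finite set of those $\nu>1$ for which the Newton polygon of $P$ has a compact edge of slope $-1/\nu$.

\begin{lemma}\label{newton}
For all sufficiently small $\epsilon>0$, the functions $P^{a,b}$ with $0<b\le a\le\epsilon$ form a bounded subset of $C^k([-3,3]^2)$ for every $k$. Moreover, for each such $a,b$ and each $z\in K_t$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $|P^{a,b}(z)|\ge\epsilon$;
\item[(ii)] $t\ge\epsilon$, and $|\nabla^kP^{a,b}(z)|\ge\epsilon$ for some $k\le d_0$;
\item[(iii)] $\epsilon\le b/a^\nu\le1/\epsilon$ for some $\nu\in\mathcal V$, and $|\nabla^kP^{a,b}(z)|\ge\epsilon$ for some $k\le d_1$.
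\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of minimal elements of $\{(p,q):c_{p,q}\ne0\}$ in the coordinatewise order. It is finite, because along $\Gamma$ the integer $q$ strictly decreases as $p$ increases. Grouping the terms of the Taylor series, we write $P=\sum_\Gamma x^py^qu_{p,q}(x,y)$, with $u_{p,q}$ analytic and $u_{p,q}(0,0)=c_{p,q}$. Then
\[
P^{a,b}(x,y)=\sum_\Gamma w_{p,q}\,x^py^qu_{p,q}(ax,by),\qquad w_{p,q}=\frac{a^pb^q}M,\qquad\max_\Gamma w_{p,q}=1 .
\]
This proves the first assertion.

The second assertion becomes weaker as $\epsilon$ decreases. If it is false, then for every large $j$ there are $b_j\le a_j\le1/j$ and $z_j\in K_{t_j}$, where $t_j=b_j/a_j$, that violate (i)--(iii) with $\epsilon=1/j$. Pass to a subsequence along which $t_j$ converges, $z_j\to z_*=(x_*,y_*)$, and each weight $w_{p,q}$ tends to a limit $w^*_{p,q}$. Then $x_*y_*\ne0$, and $P^{a_j,b_j}$ converges on $[-3,3]^2$, uniformly with all derivatives, to
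\[
P^*=\sum_\Gamma w^*_{p,q}c_{p,q}x^py^q .
\]
If only one $w^*_{p,q}$ is nonzero, then $P^*(z_*)\ne0$. So (i) holds for large $j$, a contradiction.

Otherwise two distinct points $(p,q),(p',q')\in\Gamma$ have nonzero limiting weights. Put $\nu=(p-p')/(q'-q)>0$. Since $w_{p',q'}/w_{p,q}=(b/a^\nu)^{q'-q}$, the ratios $s_j=b_j/a_j^\nu$ tend to some $s\in(0,\infty)$. Also $\nu\ge1$, because $b_j\le a_j\to0$. For every point of $\Gamma$ we have $a_j^pb_j^q=a_j^{p+\nu q}s_j^q$. Hence the nonzero limiting weights are exactly those for which $p+\nu q$ is least, and they are proportional to $s^q$. The corresponding points are the Taylor exponents of $P$ on a compact edge $E$ of slope $-1/\nu$. Thus $P^*(x,y)$ is a nonzero multiple of $P_E(x,sy)$.

If $\nu>1$, then $P^*$ vanishes at $z_*$ to order at most $d_1$, so (iii) holds for large $j$. If $\nu=1$, then $P_E=P_{n-3}$ and $t_j\to s$, so $|x_*+sy_*|\ge1$. In this case $P^*$ vanishes at $z_*$ to order at most $d_0$, so (ii) holds for large $j$. Either way we have a contradiction.
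\end{proof}

Fix a small $\epsilon$ for which Lemma \ref{newton} holds in all six coordinate systems.

\begin{corollary}\label{annulus}
Let $a\le\epsilon$ be dyadic, and put $L=\lambda a^n$ and $t_\nu=a^{\nu-1}$. Then
\begin{equation}\label{three}
a^{-2}\Sigma(a)\lesssim\sum_tt\,\omega_0(Lt^{\beta+2})+\omega_{d_0}(L)+\sum_{\nu\in\mathcal V}t_\nu\,\omega_{d_1}(Lt_\nu^{\beta+2}).
\end{equation}
\end{corollary}

\begin{proof}
Fix a cell occurring in $\Sigma(a)$, with $b=at$, and let $\Phi(x,y)=\lambda S(ax,by)$. A change of variables gives $N_1(\lambda S,X_{a,b,a'})=a^2t\,N_t(\Phi,Y)$, where
\[
Y=\{1\le|x|<2,\quad1\le|y|<2,\quad a'/a\le|x+ty|<2a'/a\}\subset K_t .
\]
Moreover $D_t\Phi=\lambda ab^2M\,P^{a,b}$. The monomial $x^{n-3-\beta}y^\beta$ occurs in $P$, so
\[
\lambda ab^2M\ge\lambda a^{n-2-\beta}b^{\beta+2}=Lt^{\beta+2}.
\]

Tile $[-2,2]^2$ by squares of a small side $r_0\le1$ that depends only on $S$ and $\epsilon$. Suppose that a tile $R$ meets $Y$ at a point $z$. Lemma \ref{newton} gives an order $k\le\max\{d_0,d_1\}$ with $|\nabla^kP^{a,b}(z)|\ge\epsilon$. By the uniform derivative bounds, $|\nabla^kP^{a,b}|\ge\epsilon/2$ on $R^*$ if $r_0$ is small enough. So \eqref{hyp} holds with $d=k$, with lower bound $\frac\epsilon2\lambda ab^2M$, and with $A\lesssim1$. By \eqref{cut} and Theorem \ref{vdc},
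\[
N_t(\Phi,R\cap Y)\le N_t(\Phi,R)\lesssim\omega_k(Lt^{\beta+2}).
\]

Now multiply by $t$ and sum over the $O(1)$ tiles, over $a'$, and over $t$. Alternative (i) has $k=0$ and gives the first term of \eqref{three}. Alternative (ii) occurs only for $O(1)$ values of $t$, all comparable to $1$, and gives the second term. For each $\nu\in\mathcal V$, alternative (iii) occurs only for $O(1)$ values of $t$, all comparable to $t_\nu$, and gives the third term.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

If $n=3$, then $P(0,0)\ne0$. After removing $\phi$, we apply Theorem \ref{vdc} with $d=0$ and $t=1$ to a small square centered at the origin, and obtain $\|\Lambda\|\lesssim\lambda^{-1/4}$. From now on let $n\ge4$.

\subsection{Summing over $t$ and $a$}\label{sec:sum}
Set $d=\max\{1,\kappa-1\}$, so that
\[
d+3=\max\{4,\kappa+2\},\qquad\beta+2\le d+3,\qquad d_0,d_1\le d .
\]
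Each term on the right of \eqref{three} is $O(\omega_d(L))$. For the first term this follows from \eqref{step}, since $\omega_0(Lt^{\beta+2})\lesssim\omega_{d-1}(Lt^{d+3})$. For the second it is immediate. For the third we use that $t\,\omega_d(Lt^{d+3})\le\omega_d(L)$ for $0<t\le1$, which holds because $t^{d+3}(1+L)\le1+Lt^{d+3}$. Therefore
\[
\|\Lambda\|\lesssim\sum_aa^2\omega_d(\lambda a^n).
\]
We evaluate this sum by \eqref{geom}, with $j/k=2/n$.

If $4\le n\le8$, we use $\omega_d(\lambda a^n)\lesssim(1+\lambda a^n)^{-1/(d+3)}\log(2+\lambda)$. Here $1/(d+3)\le2/n$, and equality is possible only for $n=8$. This proves (2b) and (2c).

If $n\ge9$ and $d=1$, then $\kappa<\frac n2-2$, and $\omega_1(L)\lesssim(1+L)^{-\theta}$ for some $\theta>2/n$. So the sum is $O(\lambda^{-2/n})$.

If $n\ge9$ and $d\ge2$, then $d+3=\kappa+2$. The sum is $O(\lambda^{-1/\max\{\kappa+2,\,n/2\}})$ when $\kappa\ne\frac n2-2$, and it is $O(\lambda^{-2/n}\log(2+\lambda))$ when $\kappa=\frac n2-2$.

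This proves \eqref{mainineq} in every case except the second alternative of (1a).

\subsection{Removing the last logarithm}
Suppose that $n\ge9$, that $d_1+1=\kappa=\frac n2-2$, and that $\alpha,\beta,\gamma,d_0+1<\kappa$. Then
\[
d=d_1\ge2,\qquad d+3=\frac n2,\qquad\beta+2\le d+2,\qquad d_0\le d-1 .
\]
The argument of Section \ref{sec:sum} now bounds the first two terms of \eqref{three} by $O(\omega_{d-1}(L))$. This is $O((1+L)^{-\theta})$ for some $\theta>2/n$, so by \eqref{geom} these terms contribute $O(\lambda^{-2/n})$ to $\sum_a\Sigma(a)$. For the third term,
\[
a^2t_\nu\,\omega_{d_1}(Lt_\nu^{\beta+2})\le a^2t_\nu\big(\lambda a^nt_\nu^{d+2}\big)^{-2/n}=\lambda^{-2/n}a^{2(\nu-1)/n}.
\]
This is summable in $a$ because $\nu>1$. The proof of \eqref{mainineq} is complete.

\begin{remark}
Suppose that $n\ge9$ and that $m=\max\{\alpha,\beta,\gamma,d_0\}<\frac n2-3$, as is true generically. Then Section \ref{sec:dyadic} can be skipped, and $S$ need only be smooth. Indeed, as $a\to0$ the functions $a^{3-n}P(az)$ converge with all derivatives to $P_{n-3}$, which vanishes to order at most $m$ away from the origin. Tile the frame $a\le\max\{|x|,|y|\}\le2a$ by $O(1)$ small squares, rescale by $a$, and apply Theorem \ref{vdc} with $t=1$. This gives $\|\Lambda\|\lesssim\sum_aa^2\omega_m(\lambda a^n)\lesssim\lambda^{-2/n}$.
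\end{remark}

\subsection{Sharpness}
Assume that we are in case (1) and that $\phi(0,0)\ne0$. We first normalize the phase. If $T$ is a polynomial with $DT=0$, then $\partial_x\partial_yT$ is a polynomial in $x+y$, and so $T=S_1(x)+S_2(y)+S_3(x+y)$. Subtracting a real polynomial of this kind from $S$ does not change $\|\Lambda\|$. Hence, for any real homogeneous polynomial $H$ of degree $n$ with $DH=P_{n-3}$, we may assume that
\[
S=H+O(|z|^{n+1}).
\]
We claim that for a suitable $H$ there are sets $Z_\eta$, shrinking to the origin as $\eta\to0^+$, such that
\begin{equation}\label{sublevel}
|S|\lesssim\eta\ \text{ on }Z_\eta,\qquad|Z_\eta|\gtrsim\eta^{2/n}\log^\mu(1/\eta).
\end{equation}
In case (1a), take any $H$ and let $Z_\eta$ be the disc $|z|\le\eta^{1/n}$.

In case (1b) there is a real linear form $\ell$ with one of two properties. Either $\ell^{n/2-2}$ divides $P_{n-3}$ and exactly one of the three factors of $D$ annihilates $\ell$, or $\ell^{n/2-3}$ divides $P_{n-3}$ and none of them does. Now let $G$ be a homogeneous polynomial divisible by $\ell^k$, and let $v\ne0$. If $\partial_v\ell=0$, the equation $\partial_v\widetilde G=G$ has a homogeneous solution divisible by $\ell^k$. If $\partial_v\ell\ne0$, it has one divisible by $\ell^{k+1}$, obtained by integrating along $v$ from the line $\ell=0$. Inverting the three factors of $D$ in turn, we find an $H$ divisible by $\ell^{n/2}$. In linear coordinates $(u,\ell)$ we then have $|S|\lesssim|u\ell|^{n/2}+u^{n+1}$ when $|\ell|\le u$ and $u$ is small. So \eqref{sublevel} holds for
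\[
Z_\eta=\{\eta^{1/n}\le u\le\eta^{1/(n+1)},\quad|\ell|\le\eta^{2/n}/u\}.
\]

Choose a nonnegative $\psi\in C_c^\infty(\{\phi\ne0\})$ with $\psi(0,0)>0$, and put $I(\lambda)=\int e^{i\lambda S}\psi\,dz$. Inserting the amplitude $\psi/\phi$ into $\Lambda$ shows that $|I(\lambda)|\lesssim\|\Lambda\|$. By \eqref{sublevel} and the formula for the Fourier transform of a Gaussian, for small $\eta$,
\[
\eta^{2/n}\log^\mu(1/\eta)\lesssim\int e^{-S^2/(2\eta^2)}\psi\,dz=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-\tau^2/2}I(\tau/\eta)\,d\tau .
\]
Suppose that $\|\Lambda\|=o(|\lambda|^{-2/n}\log^\mu|\lambda|)$ as $|\lambda|\to\infty$. Then the right side is $o(\eta^{2/n}\log^\mu(1/\eta))$ by dominated convergence; here \eqref{mainineq} supplies a majorant of the form $Ce^{-\tau^2/2}|\tau|^{-2/n}\log^\mu(2+|\tau|)$, which is integrable. This contradiction completes the proof of Theorem \ref{main}. \qed

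\end{document}
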